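\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cf}{\emph{cf.}\ }

\begin{document}
\title[Limits of orbits and Ribet's lemma]{Limits of orbits, buildings and
Ribet's lemma for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

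\begin{abstract}
We extend Ribet's lemma from irreducible subgroups of $\GL_2$ to
indecomposable subgroups of split simply connected semisimple groups, over a
complete discretely valued field of characteristic zero. A bounded subgroup
which lies in no proper Levi subgroup over the algebraic closure fixes a
vertex of the building at which its reduction lies in no proper Levi
subgroup. No field extension is needed, and the fixed point set may be
unbounded.

In the second part, we allow finite extensions and treat arbitrary actions in
all characteristics: if a family of orbits has a limit, then it has one at
which the rank of the stabilizer does not increase. In particular, every fibre
of an affine quotient map contains a point whose stabilizer has at most the
generic rank, and $L$-indecomposable principal bundles have $L$-indecomposable
limits.
\end{abstract}

\maketitle
\tableofcontents

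\section{Introduction}

\subsection{Motivation}

Let $K$ be a complete discretely valued field with valuation ring $R$,
uniformizer $\pi$ and residue field $k$. Ribet's lemma
\cite[Proposition 2.1]{Ribet} provides, in an irreducible two-dimensional
$p$-adic representation with reducible reduction, a stable lattice whose
reduction is a non-split extension. For finite groups, the existence of a
lattice with indecomposable reduction in an irreducible representation goes
back to Thompson \cite{Thompson}. Bella\"iche \cite{Bellaiche} studied the
extensions which arise from irreducible representations of higher dimension.
Interpretations in the Bruhat--Tits tree can be found in
\cite{BellaicheChenevier} \cite{OphirWeiss}.

In the language of buildings, the stable lattices are the vertices of a convex
set, and those with indecomposable reduction are its extreme points.
Irreducibility makes this set bounded, so a point at maximal distance from a
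base point is extreme. This argument fails for a representation which is only
indecomposable. For instance, the upper unitriangular subgroup of $\SL_2(R)$
fixes a whole horoball.

Following Serre \cite{Serre}, a subgroup of a reductive group $G$ is called
\emph{$G$-indecomposable} if it is contained in no Levi subgroup of a proper
parabolic subgroup. Over an algebraically closed field, this means that every
torus in its centralizer is central in $G$. The same condition on stabilizers
makes sense for any action. It defines the quasi-free vectors of Kac
\cite{Kac}, the distinguished nilpotent elements, and the $L$-indecomposable
bundles of Balaji, Biswas and Nagaraj \cite{BBN}. So we are led to the
following question.

\begin{Que}\label{que:main}
Suppose that a family of orbits over a punctured disc has a limit. Does it have
a limit whose stabilizer contains no torus of larger dimension than those in
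the stabilizer of the general member?
\end{Que}

The semistable reduction theorems of Langton \cite{Langton} and of Alper,
Halpern-Leistner and Heinloth \cite{AHH} do not answer it. They produce limits
in an open semistable locus, whereas the locus in Question \ref{que:main} is in
general neither open nor closed. For the adjoint representation, a positive
answer is contained in Kostant's theorem that every fibre of the quotient map
has a regular element \cite{Kostant}. For other representations, the fibres
need not contain orbits of the generic dimension, \cf Example \ref{eg:dim}.

\subsection{Strategy and main results}

Our first result works over the given field. For a vertex $x$ of the
Bruhat--Tits building, let $M_x$ denote the reductive quotient of the special
fibre of the associated parahoric group scheme.

\begin{Thm}[Ribet's lemma]\label{thm:Ribet}
Assume that $K$ has characteristic $0$, and let $G$ be a split simply connected
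semisimple $K$-group. Let $\Gamma\subset G(K)$ be a bounded subgroup which is
$G$-indecomposable over $\overline K$. Then $\Gamma$ fixes a vertex $x$ such
that the image of $\Gamma$ in $M_x(k)$ is $M_x$-indecomposable over $k$.
\end{Thm}

The proof has three steps:
\begin{enumerate}
\item use the boundary of a conjugacy class of tuples to construct a convex
function on the building which is bounded above on the fixed point set;
\item show that the Busemann functions of a suitable chamber at infinity are
bounded above on the vertices where this function is maximal;
\item maximize all these functions lexicographically.
\end{enumerate}
The first step replaces the distance to a base point. The use of norms of
vectors as convex functions is familiar from Kempf and Ness \cite{KempfNess},
who minimize them.

Our second result answers Question \ref{que:main}. We write $\rk(x)$ for the
dimension of a maximal torus in the geometric stabilizer of a point $x$.

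\begin{Thm}[Limits of orbits]\label{thm:limit}
Assume that $k$ is algebraically closed. Let $G$ be a smooth affine $R$-group
with connected fibres, acting on a separated $R$-scheme $X$ of finite type. For
any $x\in X(R)$, there exist a finite extension $K'$ of $K$, with valuation
ring $R'$, and an element $g\in G(K')$, such that $x'=gx$ belongs to $X(R')$
and
\[
\rk(x'_k)\leq \rk(x_K).
\]
\end{Thm}

Here we take a general point of the flat limit of the orbit closure, and we
show that a torus which fixes it acts trivially in the normal direction.

Let us make the scope clear. Question \ref{que:main} is formulated here, and we
do not know of a printed conjecture to this effect. The tools are classical,
and we have not found the two theorems in the literature. We do not prove
Theorem \ref{thm:Ribet} for non-split groups or for fields $K$ of positive
characteristic. In the latter case we only obtain the version with a finite
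extension, Corollary \ref{cor:hom}.

\subsection{Plan of the paper}

Section \ref{sec:prelim} collects the facts which we need about buildings and
about fixed points of tori. In Section \ref{sec:extreme}, we prove Theorem
\ref{thm:Ribet}.

Section \ref{sec:limit} is independent of Section \ref{sec:extreme} and
contains the proof of Theorem \ref{thm:limit}. In Section \ref{sec:app}, we
apply it to quotient maps, to representations and to principal bundles.

\section{Preliminaries}\label{sec:prelim}

\subsection{Buildings}\label{sec:building}

Let $G$ be a split simply connected semisimple $K$-group of rank $r$, and let
$\cB$ be its building. We use the following standard properties,
\cf \cite{BT1} \cite{BT2} \cite{KalethaPrasad}.

\begin{enumerate}
\item[(B1)] The group $G(K)$ has finitely many orbits on the vertices, and the
stabilizers are bounded. The fixed point set of a bounded subgroup is a
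non-empty union of closed facets. Each closed facet is the convex hull of its
vertices.
\item[(B2)] Let $x$ be a vertex. The facets whose closures contain $x$
correspond to the parabolic $k$-subgroups of $M_x$, and the stabilizer of $x$
acts on them through $M_x(k)$. Two opposite proper parabolic subgroups
correspond to facets of a common apartment which contain points $y$, $y'\neq x$
with midpoint $x$.
\item[(B3)] Let $B$ be a Borel $K$-subgroup of $G$. Every closed facet lies in
the apartment of a split maximal torus of $B$.
\end{enumerate}

Let $W$ be a faithful $K$-representation of $G$. The extended building of
$\GL(W)$ is the space of ultrametric norms on $W$. By Landvogt's theorem
\cite{Landvogt}, there is a $G(K)$-equivariant map $x\mapsto\|\ \|_x$ from
$\cB$ to this space which sends each apartment affinely into an apartment. We
fix such a map. For $0\neq w\in W$, put
\[
h_w(x)=\log\|w\|_x,\qquad\text{so that}\qquad
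h_w(gx)=\log\|g^{-1}w\|_x .
\]

\begin{Lem}\label{lem:norm}
1) The function $h_w$ is convex on each apartment. Its values at the vertices
lie in finitely many cosets of $\Z\log|\pi|$.

2) Let $B$ be a Borel $K$-subgroup, and let $w_1,\ldots,w_r\in W$ be
$B$-eigenvectors whose weights are the fundamental weights. If $x$ and $y$ lie
in the same closed facet and $h_{w_i}(x)=h_{w_i}(y)$ for all $i$, then $x=y$.
\end{Lem}
\begin{proof}
1) On an apartment of $\GL(W)$, the function $\log\|w\|$ is a maximum of
finitely many affine functions. This gives the convexity. The logarithm of a
single norm takes its values on $W\setminus\{0\}$ in finitely many cosets of
$\Z\log|\pi|$. The second assertion then follows from (B1).

2) By (B3), the two points lie in the apartment of a split maximal torus
$T\subset B$. The group $T(K)$ acts on it through a cocompact lattice of
translations. If $\varpi_i$ is the weight of $w_i$, we have
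\[
h_{w_i}(tz)=h_{w_i}(z)-\log|\varpi_i(t)|,\qquad t\in T(K).
\]
Thus $h_{w_i}$ is the sum of a periodic function and of an affine function
whose linear part is a non-zero multiple of $\varpi_i$. The periodic function
is convex, hence constant. So the $h_{w_i}$ are affine coordinates on this
apartment.
\end{proof}

\subsection{Fixed points of tori}

In this subsection $k$ is algebraically closed.

\begin{Def}[Rank]
Let $G$ be an affine $R$-group of finite type acting on an $R$-scheme $X$. For
a point $x$ of $X$ with values in a field $F$, its \emph{rank} $\rk(x)$ is the
dimension of a maximal torus of the stabilizer of $x$ in $G_{\overline F}$.
\end{Def}

\begin{Lem}\label{lem:lift}
Let $G$ be a smooth affine $R$-group. Every subtorus of $G_k$ is the special
fibre of a homomorphism $S\to G$ from a split $R$-torus, such that
$S_K\to G_K$ is a closed embedding.
\end{Lem}
\begin{proof}
The functor of homomorphisms from a split torus $S$ to $G$ is represented by a
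smooth $R$-scheme \cite[XI, 4.2]{SGA3}. Since $R$ is complete, the given
$k$-point lifts to an $R$-point. Choose a closed embedding $G\subset\GL_N$ over
$R$. The action of $S$ on $R^N$ is a grading by free submodules, so it has the
same weights over $k$ and over $K$. These weights generate the character group,
because $S_k$ acts faithfully.
\end{proof}

If a split torus $S$ acts on a separated $R$-scheme $Y$ of finite type, then
its fixed points form a closed subscheme $Y^S$, \cf \cite[A.8.10]{CGP}. The next
lemma is the usual smoothness theorem for fixed loci \cite{Iversen}
\cite{Fogarty}, with regularity in place of smoothness. We include the proof
because our schemes will not be smooth over $R$.

\begin{Lem}\label{lem:fixed}
Let $y\in Y(k)$ be fixed by $S_k$, and assume that the local ring
$(\cO_{Y,y},\fm)$ is regular. Then $Y^S$ is regular at $y$, and the weight zero
part of $\fm/\fm^2$ maps isomorphically onto the cotangent space of $Y^S$ at
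$y$.
\end{Lem}
\begin{proof}
The torus $S$ acts on the spectrum of $A_N=\cO_{Y,y}/\fm^N$ for each $N$. Hence
the $R$-algebras $A_N$ are graded by its characters, and the transition maps
are graded surjections. Lift a homogeneous basis of $\fm/\fm^2$ to compatible
homogeneous elements of all the $A_N$. We obtain a regular system of parameters
\[
a_1,\ldots,a_p,\ b_1,\ldots,b_q
\]
of the completion $\widehat\cO_{Y,y}$, where the $a_i$ have weight zero and the
$b_j$ have non-zero weights.

These elements generate $A_N$ as an $R$-algebra. Therefore the homogeneous
elements of non-zero weight generate the ideal $(b_1,\ldots,b_q)$ of $A_N$.
This ideal defines $(\Spec A_N)^S=Y^S\cap\Spec A_N$. Passing to the limit, we
find that the completed local ring of $Y^S$ at $y$ is
$\widehat\cO_{Y,y}/(b_1,\ldots,b_q)$. Both statements follow.
\end{proof}

\section{Extreme vertices}\label{sec:extreme}

In this section, $K$, $G$ and $\Gamma$ are as in Theorem \ref{thm:Ribet}. We
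denote by $\cC$ the set of vertices fixed by $\Gamma$. It is non-empty by (B1).

\subsection{Bounded convex functions}

Let $H$ be the centralizer of $\Gamma$ in $G$, and $Z$ its identity component.
The centralizer of a non-trivial torus of $G_{\overline K}$ is a proper Levi
subgroup. So $Z_{\overline K}$ contains no such torus, and $Z$ is unipotent. As
$K$ has characteristic $0$, the group $Z$ is split. By Borel's fixed point
theorem for split solvable groups \cite[15.2]{Borel}, it is contained in a
Borel $K$-subgroup $B$. Let $w_1,\ldots,w_r$ be highest weight vectors for $B$
in the fundamental representations. They are fixed by $Z$.

\begin{Prop}\label{prop:bound}
There exist a faithful representation $W$ containing the fundamental
representations, a vector $0\neq u\in W$ and an integer $N$, such that the
functions
\[
h_u,\qquad Nh_u+h_{w_i},\quad 1\leq i\leq r,
\]
are bounded above on $\cC$.
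\end{Prop}
\begin{proof}
By the Noetherian property, there is a tuple
$\gamma=(\gamma_1,\ldots,\gamma_n)\in\Gamma^n$ whose centralizer is $H$. Let
$O\simeq G/H$ be its orbit in $G^n$ under simultaneous conjugation, and
$\overline O$ the closure of this orbit. Let
\[
\nu\colon Y\to\overline O
\]
be the normalization of $\overline O$ in the function field of $G/Z$. Then $Y$
is an affine $G$-variety, the map $\nu$ is finite, and $\nu^{-1}(O)=G/Z$ is a
dense open orbit in $Y$. Denote its base point by $p\in Y(K)$, so that
$\nu(p)=\gamma$.

Let $I\subset K[Y]$ be the ideal of the complement of $G/Z$. It is non-zero,
and it equals $K[Y]$ if this complement is empty. Choose a non-zero finite
dimensional $G$-submodule $U^*\subset I$. Evaluation defines an equivariant
morphism $\Phi\colon Y\to U$. The vector $u=\Phi(p)$ is non-zero, since
otherwise $U^*$ would vanish on the dense orbit. Take for $W$ the direct sum of
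$U$ and the fundamental representations.

The map $\phi_i\colon gZ\mapsto gw_i$ is regular on $G/Z$. For $f\in I$, the
principal open set $Y_f$ is contained in $G/Z$, so a power of $f$ times
$\phi_i$ is regular on $Y$. Applying this to a basis of $U^*$, we find an $N$
such that, for all $i$, the map $\Phi^{\otimes N}\otimes\phi_i$ extends to a
morphism
\[
\Psi_i\colon Y\to W^{\otimes(N+1)}.
\]

Now let $x\in\cC$. By (B1), we can write $x=gx_0$, where $g\in G(K)$ and $x_0$
belongs to a fixed finite set of vertices. All the elements $g^{-1}\gamma_jg$
fix $x_0$. Hence $\nu(g^{-1}p)$ lies in a bounded subset of $\overline O(K)$
which does not depend on $x$. Every function on $Y$ is integral over
$K[\overline O]$, so it is bounded on the set of these points $g^{-1}p$. In
particular, the vectors
\[
\Phi(g^{-1}p)=g^{-1}u,\qquad
\Psi_i(g^{-1}p)=(g^{-1}u)^{\otimes N}\otimes g^{-1}w_i
\]
are bounded independently of $x$. The norm of a pure tensor is comparable to
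the product of the norms of its factors. Therefore
\[
\|u\|_x=\|g^{-1}u\|_{x_0}\qquad\text{and}\qquad
\|u\|_x^N\,\|w_i\|_x=\|g^{-1}u\|_{x_0}^N\,\|g^{-1}w_i\|_{x_0}
\]
are bounded on $\cC$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Ribet}}

Consider the map
\[
h=(h_u,h_{w_1},\ldots,h_{w_r})\colon\cB\to\R^{r+1},
\]
and denote the lexicographic order on $\R^{r+1}$ by $\preceq$. Notice that a
coordinatewise inequality implies the corresponding lexicographic one.

\begin{Lem}\label{lem:max}
There is a vertex $x\in\cC$ such that $h(y)\preceq h(x)$ for every point
$y\in\cB$ fixed by $\Gamma$.
\end{Lem}
\begin{proof}
By Proposition \ref{prop:bound} and Lemma \ref{lem:norm} 1), the function $h_u$
attains its maximum on $\cC$. On the set of vertices where it does so, the same
proposition shows that each $h_{w_i}$ is bounded above. We can thus maximize
$h_{w_1},\ldots,h_{w_r}$ in turn, and we obtain a vertex $x$ at which
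$h|_{\cC}$ is maximal.

By (B1), any fixed point $y$ is a convex combination $\sum_j c_jx_j$ of
vertices $x_j\in\cC$ of one facet. The coordinates of $h$ are convex, so
$h(y)\preceq\sum_jc_jh(x_j)\preceq h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ribet}]
Let $x$ be given by Lemma \ref{lem:max}. Suppose that the image of $\Gamma$ in
$M_x(k)$ lies in a Levi subgroup of a proper parabolic $k$-subgroup. Then it
lies in two opposite proper parabolic subgroups. By (B2), $\Gamma$ stabilizes
the two corresponding facets. It fixes their barycenters, and so it fixes them
pointwise by (B1). Thus $\Gamma$ fixes points $y,y'\neq x$ with midpoint $x$,
where $x$ and $y$ lie in one closed facet.

Convexity gives $2h(x)\preceq h(y)+h(y')$, whereas Lemma \ref{lem:max} gives
$h(y)\preceq h(x)$ and $h(y')\preceq h(x)$. Consequently $h(y)=h(x)$. By Lemma
\ref{lem:norm} 2), we have $y=x$, which is a contradiction.
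\end{proof}

\begin{Eg}
The type of the vertex cannot be prescribed. Let $\Gamma$ be the stabilizer of
an arbitrary vertex. It is open in $G(K)$, hence Zariski dense, so it satisfies
the hypothesis of the theorem. It fixes no other vertex. In particular, one
cannot always achieve $M_x\simeq G_k$ without extending $K$.
\end{Eg}

\section{Limits of orbits}\label{sec:limit}

In this section, $k$ is algebraically closed, the characteristics of $K$ and
$k$ are arbitrary, and $G$ is a smooth affine $R$-group with connected fibres.

\subsection{The rank along the special fibre}

\begin{Prop}\label{prop:rank}
Let $G$ act on an integral separated flat $R$-scheme $Z$ of finite type. Let
$U\subset Z_K$ be a dense open subset all of whose points have rank at most
$r$, and let $F$ be the closure of $Z_K\setminus U$ in $Z$. Then every
irreducible component $D$ of $Z_k$ has a dense open subset which is disjoint
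from $F$ and whose closed points have rank at most $r$.
\end{Prop}
\begin{proof}
The generic point of $D$ has codimension $1$ in $Z$. If it belonged to the
proper closed subset $F$, it would be a generic point of $F$. But those lie in
$Z_K$. Hence $D\not\subset F$.

Let $\nu\colon Y\to Z$ be the normalization. It is finite, because $R$ is
excellent. The scheme $G\times_RY$ is normal and integral, so the action of $G$
lifts to $Y$. Choose an irreducible component $E$ of $Y_k$, with its reduced
structure, which maps onto $D$. It is a prime divisor of the normal scheme $Y$.
So there is a dense open subset $E^\circ\subset E$ such that
\begin{itemize}
\item $Y$ and $E$ are regular along $E^\circ$;
\item $E^\circ$ meets neither $\nu^{-1}(F)$ nor any other component of $Y_k$.
\end{itemize}
The set $\nu(E^\circ)$ contains a dense open subset of $D$. Thus it suffices to
prove that $\rk(\nu(y))\leq r$ for all $y\in E^\circ(k)$.

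Take a maximal torus of the stabilizer of $\nu(y)$, and lift it to a split
torus $S\to G$ by Lemma \ref{lem:lift}. The group $S_k$ is connected and
reduced, and the fibre of $\nu$ through $y$ is finite. Hence $S_k$ fixes $y$.

Let $\fm$ be the maximal ideal of $\cO_{Y,y}$ and $f$ a local equation of $E$.
By the choice of $E^\circ$, we have $f\in\fm\setminus\fm^2$ and
\begin{equation}\label{eq:pi}
\pi=cf^e
\end{equation}
for a unit $c$ and an integer $e\geq1$. The ring
$\bigoplus_j\fm^j/\fm^{j+1}$ is a polynomial ring over $k$, graded by the
characters of $S$. Since $\pi$ has weight zero, \eqref{eq:pi} shows that the
$e$-th power of the class $\bar f\in\fm/\fm^2$ is homogeneous of weight zero.
Choose a translation invariant total order on the characters. The highest and
the lowest weight occurring in $\bar f^{\,e}$ are $e$ times those occurring in
$\bar f$. Therefore $\bar f$ has weight zero.

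By Lemma \ref{lem:fixed}, the local ring of $Y^S$ at $y$ is a domain in which
$f\neq0$. By \eqref{eq:pi}, we also have $\pi\neq0$ in this ring. So its
generic point $\eta$ belongs to $Y_K$. It specializes to
$y\notin\nu^{-1}(F)$, which forces $\nu(\eta)\in U$. Finally, the stabilizer of
$\nu(\eta)$ contains the torus $S$, and we obtain
\[
\rk(\nu(y))=\dim S_k=\dim S_K\leq\rk(\nu(\eta))\leq r.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $U\subset X_K$ be the orbit of $x_K$, and let $Z$ be its closure in $X$
with the reduced structure. Then $Z$ is integral and flat over $R$, and $U$ is
open in $Z_K$. As $G$ is smooth, the scheme $G\times_RZ$ is reduced and
contains $G_K\times_KU$ as a dense subset. Hence $Z$ is $G$-stable. Its special
fibre contains $x_k$, so it is non-empty. Every point of $U$ has rank
$\rk(x_K)$.

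By Proposition \ref{prop:rank}, there is a point $z\in Z(k)$ outside the
closure $F$ of $Z_K\setminus U$, such that $\rk(z)\leq\rk(x_K)$. Since $Z$ is
flat of finite type over the complete ring $R$, there exist a finite extension
$K'$ and a point $x'\in Z(R')$ with $x'_k=z$, \cf \cite[IV, 14.5]{EGA}. Because
$z\notin F$, the generic point of $x'$ lies in $U$. After enlarging $K'$, we
have $x'=gx$ for some $g\in G(K')$.
\end{proof}

\section{Applications}\label{sec:app}

We keep the assumption that $k$ is algebraically closed.

\subsection{Fibres of quotient maps}

Let $G$ be a connected reductive $k$-group with maximal torus $T$, and let $X$
be an irreducible affine $G$-variety. Embed $X$ into a representation. The
largest subtorus of $T$ which fixes a vector depends only on the set of weights
occurring in this vector. It follows that the locus $\{\rk\geq j\}$ is a finite
union of sets $G\cdot X^S$, with $S\subset T$ a subtorus, so it is
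constructible. In particular, the rank is constant on a dense open subset. We
call this value the \emph{generic rank} of $X$.

\begin{Cor}\label{cor:fibre}
Every closed fibre of $X\to X/\!\!/G$ contains a point whose rank is at most
the generic rank of $X$.
\end{Cor}
\begin{proof}
Take a point $x_0$ of the fibre, and an irreducible curve through $x_0$ which
meets the above open subset. Completing the normalization of this curve, we
obtain a point $x\in X(k[[t]])$ such that $x_k=x_0$ and $\rk(x_K)$ is the
generic rank. Let $x'=gx$ be given by Theorem \ref{thm:limit}. Every invariant
function takes the same value at $x$ and $x'$, and hence at $x_0$ and $x'_k$.
\end{proof}

For instance, if a representation has finite generic stabilizer, then its null
cone contains a vector fixed by no non-trivial torus.

\begin{Eg}\label{eg:dim}
The rank cannot be replaced by the dimension of the stabilizer. In
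characteristic $0$, let $\SL_2$ act on pairs of traceless $2\times2$ matrices.
The generic stabilizer is finite. Each pair in the null cone is conjugate to a
pair of strictly upper triangular matrices, so its stabilizer has positive
dimension.

The inequality in Theorem \ref{thm:limit} can be strict: regular semisimple
orbits degenerate to the regular nilpotent orbit.
\end{Eg}

\subsection{Representations}

\begin{Cor}
Let $G$ be a split reductive group over $\Z$, and $V$ a representation of $G$
on a free $\Z$-module of finite rank. If $V_{\overline\Q}$ has a vector of rank
$r$, then $V_{\overline{\mathbb F}_p}$ has a vector of rank at most $r$ for
every prime $p$.
\end{Cor}
\begin{proof}
The given vector is defined over a finite extension $K$ of the completed
maximal unramified extension of $\Q_p$. Multiplying it by a power of $\pi$ does
not change its stabilizer, so we may assume that it is integral. Now apply
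Theorem \ref{thm:limit}.
\end{proof}

\begin{Cor}\label{cor:hom}
Let $G$ be a split reductive $R$-group, and let $\rho\colon\Gamma\to G(R)$ be a
homomorphism from an arbitrary group whose image is $G$-indecomposable over
$\overline K$. Then there exist a finite extension $K'$ and $g\in G(K')$, such
that $g\rho g^{-1}$ takes values in $G(R')$ and its reduction has
$G$-indecomposable image in $G(k)$.
\end{Cor}
\begin{proof}
Choose a closed embedding $G\subset\SL(V)\subset\End(V)$ over $R$. There are
$\gamma_1,\ldots,\gamma_n\in\Gamma$ whose images span the same $R$-submodule of
$\End(V)$ as $\rho(\Gamma)$. The stabilizer of
$x=(\rho(\gamma_j))_j\in G^n(R)$ under conjugation is the centralizer of
$\rho(\Gamma)$. Hence $\rk(x_K)$ is the dimension of the centre of $G_K$.

Apply Theorem \ref{thm:limit} to $x$. The elements $g\rho(\gamma_j)g^{-1}$ are
integral, so by linearity
\[
g\rho(\Gamma)g^{-1}\subset\End(V_{R'})\cap G(K')=G(R').
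\]
The centralizer of the reduction contains the centre of $G_k$, and its maximal
tori have dimension at most $\rk(x_K)$. So they are central.
\end{proof}

Corollary \ref{cor:hom} holds in every characteristic and keeps the group $G$,
at the price of a field extension. Theorem \ref{thm:Ribet} keeps the field and
allows the group to change.

\subsection{Principal bundles}

Let $C$ be a smooth connected projective curve over $k$, and $G$ a connected
reductive $k$-group. A principal $G$-bundle on $C$ is
\emph{$L$-indecomposable} if it admits no reduction to a proper Levi subgroup.
Equivalently, the connected centre of $G$ is a maximal torus of its
automorphism group \cite{BBN}.

\begin{Cor}
Let $R=k[[t]]$, and let $P$ be a $G$-bundle on $C_R$ such that
$P_{\overline K}$ is $L$-indecomposable. Then, for some finite extension $K'$,
there is a $G$-bundle $P'$ on $C_{R'}$ such that $P'_{K'}\simeq P_{K'}$ and
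$P'_k$ is $L$-indecomposable.
\end{Cor}
\begin{proof}
By the construction of the stack of $G$-bundles from Quot schemes and schemes
of reductions, this stack is covered by open substacks $[X/\GL_N]$ with $X$
separated of finite type over $k$, \cf \cite[Section 3]{Sorger}. Choose one
which contains $P_k$. Then $P$ defines an $R$-point of this substack. It lifts
to a point $x\in X(R)$, since $\GL_N$-torsors over $R$ are trivial. The
stabilizers in $\GL_N$ are the automorphism groups of the corresponding
bundles. So the point $x'$ of Theorem \ref{thm:limit} defines the required
bundle $P'$.
\end{proof}

\end{document}
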